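\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bZ{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fg{{\mathfrak g}}
\def\fs{{\mathfrak s}}
\DeclareMathOperator{\jor}{jor}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Degrees and monodromy of arithmetic Chern connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium showed that the arithmetic Chern connection attached to a symmetric/antisymmetric $n\times n$ matrix $q$ is algebraized, at each prime $p$, by a correspondence on $GL_n$. He described this correspondence for certain split $q$, mainly for $n=2$. We treat all $n\geq 2$ and all $q$. The correspondence is irreducible, it is the unique one of minimum left degree, this degree is $2^n$ or $2^{n/2}$, and the monodromy is a full hyperoctahedral group. The right degree is asymptotic to $p^{n^2}$ times the degree of the orthogonal or symplectic group, with equality exactly when $n=2$. The $(1,1)$-curvature never vanishes.
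\end{abstract}

\maketitle

\section{Introduction}

This paper is about the correspondences through which Buium \cite{II} defined curvature on $\Spec\bZ$. The reader will find motivation, and the analogy with differential geometry, in \cite{I,book}. We begin with the definitions needed to state our results.

Let $A=\bZ[1/M,\zeta_N]$ with $M$ even, let $K={\mathbb Q}(\zeta_N)\subset\bC$, and let $E=K(x)$, where $x$ is an $n\times n$ matrix of indeterminates and $n\geq 2$. A \emph{prime} will always be a prime not dividing $MN$; in particular it is odd. For a matrix $u$ write $u^{(p)}=(u_{ij}^p)$. Fix $q\in GL_n(A)$ with $q^t=\epsilon q$, $\epsilon=\pm1$. Let $\phi_p$ be the automorphism of $A$ with $\zeta_N\mapsto\zeta_N^p$, and set
\begin{equation}\label{PH}
q'=\phi_p(q),\qquad P=x^{(p)t}q'x^{(p)},\qquad H=(x^tqx)^{(p)},\qquad f=P^{-1}H.
\end{equation}
Then $f\equiv1$ mod $p$. The \emph{Chern connection} attached to $q$, due to Buium and Dupuy \cite{BD}, is given by extending each $\phi_p$ to the $p$-adic completion of $A[x,\det(x)^{-1}]$ by the rule $\phi_p(x)=x^{(p)}f^{1/2}$, the square root being the binomial series.

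A \emph{correspondence} on $E$ is a triple $\Gamma=(\Spec F,\pi,\varphi)$, with $F\neq0$ a reduced ring and $\pi,\varphi:E\to F$ finite homomorphisms. Their degrees are the \emph{left} and \emph{right degree} of $\Gamma$, and one sets $\Gamma^*=\mathrm{tr}_\pi\circ\varphi:E\to E$. One calls $\Gamma$ \emph{compatible} with $\phi_p$ if it is the generic fiber of a pair of morphisms $\pi,\varphi:Y\to GL_n$, with $Y$ affine and $\pi$ \'etale, such that after $p$-adic completion $\pi$ is an isomorphism and $\varphi=\phi_p\circ\pi$. A \emph{correspondence structure} is a choice of such a $\Gamma$ for each $p$.

Write $\jor(y)$ for the determinant of the operator $u\mapsto(uy+yu)/2$ on $n\times n$ matrices. By \cite[Theorem 5.2]{II} and its proof, a correspondence structure $(\Gamma_p)$ is given by
\begin{equation}\label{Fp}
F_p=\frac{E[y,\jor(y)^{-1},\det(1+y)^{-1}]}{(y^2-f)},\qquad \varphi_p(x)=x^{(p)}y,\qquad \varphi_p|_K=\phi_p,
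\end{equation}
with $\pi_p$ the natural map. Let $\Gamma^*_{\overline p}$ be the field endomorphism of $E$ that is $\phi_p$ on $K$ and sends $x$ to $x^{(p)}$. The \emph{$(1,1)$-curvature} $\varphi^*_{p\overline p'}$ is, up to a non-zero rational factor, the commutator $[\Gamma^*_{\overline p'},\Gamma_p^*]$.

The rest of \cite[Theorem 5.2]{II} concerns split matrices $q$ of even size. For the two split $2\times2$ matrices, $\Gamma_p$ is shown there to be irreducible, with non-vanishing $(1,1)$-curvature. The left degree is found for the symmetric split matrices and for the antisymmetric $2\times2$ one. The right degree is found only for the latter, where it is $2p^4$. The Introduction of \cite{II} also asks for the minimum left degree of a correspondence structure.

Set $r=n$ if $q$ is symmetric and $r=n/2$ if $q$ is antisymmetric. Let $W_r=\{\pm1\}^r\rtimes S_r$ be the hyperoctahedral group. Let $G_q=\{g\in GL_n(\bC);\ g^tqg=q\}$, and let $\deg G_q$ be its degree as a subvariety of $\bC^{n\times n}$. We will prove the following, for every $n\geq2$ and every $q$.

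\begin{theorem}\label{one}
For every $p$ the correspondence $\Gamma_p$ is irreducible, of left degree $2^r$, and the Galois closure of $F_p/E$ has group $W_r$. Any correspondence compatible with $\phi_p$ and not isomorphic to $\Gamma_p$ has left degree greater than $2^r$.
\end{theorem}

This answers the question above. It also shows that the entries of $\phi_p(x)$ can be expressed by radicals over $E$ exactly when $n\leq4$ in the symmetric case, and $n\leq8$ in the antisymmetric case.

\begin{theorem}\label{two}
For every $p$ the right degree of $\Gamma_p$ is at most $\deg G_q\cdot p^{n^2}$, with equality if and only if $n=2$. For every $n$,
$$\lim_{p\to\infty}\ p^{-n^2}\deg\varphi_p=\deg G_q.$$
\end{theorem}

By \cite{deg}, the limit equals
$$2^n\det\left(\binom{2n-2i-2j}{n-2i}\right)_{1\leq i,j\leq\lfloor n/2\rfloor}
\quad\text{or}\quad
\det\left(\binom{2i+2j-2}{2i-1}\right)_{1\leq i,j\leq n/2}$$
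according as $q$ is symmetric or antisymmetric. The first values are $4,16,80,768$ for $n=2,3,4,5$, respectively $2,24,1744$ for $n=2,4,6$. For $n\geq3$ we obtain neither an exact formula at a fixed $p$ nor a rate of convergence.

\begin{theorem}\label{three}
The $(1,1)$-curvature of $(\Gamma_p)$ satisfies $\varphi^*_{p\overline p'}\neq0$ for every pair of primes $p,p'$, equal or not.
\end{theorem}

The hardest of these statements is the limit in Theorem \ref{two}. The upper bound is a B\'ezout number, but for $n\geq 3$ the relevant equations always have solutions at infinity, and one must show that these absorb a negligible part of it. We deduce this from a general result on power maps, Theorem \ref{torus}, which resembles Hrushovski's twisted Lang--Weil estimate \cite{SV} but holds in characteristic zero. The closest work we know is Babaee's description \cite{Ba} of the limit of preimages under power maps, and the existence theorems for intersections in tori in \cite{Zi,Ga,DG}. Our use of Kronecker's density theorem is in the spirit of \cite{Zi,Ga}. The results of these papers are not needed below.

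Section 2 deals with power maps and is independent of the rest. Section 3 computes the monodromy of the pencil $H-\lambda P$. Section 4 applies both to Chern connections and proves the three theorems.

\section{Power maps on a torus}

Let $T=(\bC^\times)^d$, let $U\subset T$ be the maximal compact subgroup, and set $\Log z=(\log|z_i|)$. In this section vectors are multiplied coordinatewise, and characters of $T$ are written $z^k$, $k\in\bZ^d$. We fix:

1) a smooth irreducible closed subvariety $\cA\subset T$, of dimension $0<a<d$, on which no non-trivial character is constant;

2) a non-empty intersection $\cB$ of $T$ with an affine subspace of $\bC^d$ of dimension $d-a$;

3) a polynomial $Q$ that does not vanish identically on $\cB$.

\noindent For an integer $m\geq1$ let $D_m$ be the degree (possibly zero) of
$$\Psi=\Psi_m:\cA\times\cB\to T,\qquad (x,z)\mapsto z/x^m.$$

\begin{theorem}\label{torus}
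The number of points $(x,z)\in\Psi_m^{-1}(1)$ at which $\Psi_m$ is \'etale and $Q(z)\neq0$ is $D_m+o(m^a)$ as $m\to\infty$.
\end{theorem}

We start with some notation. Constants $c,C>0$ are independent of $m$ and may change from line to line. Give $T=\bC^d/2\pi i\bZ^d$ the flat metric. The tangent spaces of $\cA$ and $\cB$ are then subspaces $\fa_x,\fb_z\subset\bC^d$. Let $J(x,z)\in[0,1]$ be the modulus of the determinant of the orthogonal projection $\fa_x\to\fb_z^\perp$. The real Jacobian of $\Psi$ is $m^{2a}J^2$.

For a polynomial $R\neq0$ let $\|R\|(w)$ be $|R(w)|$ divided by the Euclidean norm of the vector of terms of $R(w)$. This is a bounded function. For small $c>0$,
\begin{equation}\label{small}
\text{the mean of $\|R\|^{-c}$ over any translate of the compact torus is $\leq C$.}
\end{equation}
Indeed, for one variable and bounded degree, factoring and H\"older's inequality bound the mean of $|R|^{-c}$ on the unit circle by $C|\gamma|^{-c}$, where $\gamma$ is any coefficient of $R$. The general case follows by induction on the number of variables.

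For each set $I$ of indices such that $(z_i)_{i\in I}$ are affine coordinates on $\cB$, let $Q_I$ be the expression of $Q$ in these coordinates. Set $\sigma=(\sum_I\|Q_I\|^2)^{1/2}$. Put $z_0=1$. Let $\cK$ be the finite set of characters consisting of the $z_i/z_j$, $0\leq i,j\leq d$, and the quotients of two monomials of the same $Q_I$. For $z\in\cB$ and $\rho>0$ set
$$\cK(z,\rho)=\{k\in\cK;\ |\log|z^k||\leq\rho\},$$
and let $\fs(z,\rho)\subset\bC^d$ be the common kernel of these $k$. For $\kappa=(k_1,\dots,k_a)\in\cK^a$ let $f_\kappa=(x^{k_1},\dots,x^{k_a}):\cA\to(\bC^\times)^a$, and let $j_\kappa(x)$ be the modulus of its complex Jacobian for the flat metrics.

The first part of the next lemma is a quantitative form of the description of tropical linear spaces by flags of flats \cite{AK}.

\begin{lemma}\label{gaps}\

1) For each $L$ there is $C_L$ with the following property. Let $\rho\geq C_L$ and $s\in\fs(z,\rho)$, $|s|\leq L$. Then there is $z'\in\cB$ such that
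$$\dist(s,\fb_z),\quad\dist(z',ze^s),\quad\dist(\fb_{z'},\fb_z),\quad|\sigma(z')-\sigma(z)|$$
are all at most $C_Le^{-\rho}$.

2) If $J(x,z)\geq e^{-\ell}$, $\ell\geq1$, then there is $\kappa\in\cK(z,C\ell)^a$ with $j_\kappa(x)\geq ce^{-\ell}$.
\end{lemma}

{\it Proof}. Let $B\subset\bC^{d+1}$ be the span of $\{1\}\times\cB$. Giving tangent vectors the zeroth coordinate $0$, we have $z^{-1}B=\bC\mathbf 1\oplus\fb_z$, where $\mathbf 1=(1,\dots,1)$. Arrange $|z_0|,\dots,|z_d|$ in increasing order, and call a \emph{gap} a place where two consecutive ones have ratio $>e^\rho$.

Let $F$ be the set of indices above a gap, with indicator vector $1_F$. Let $v\in z^{-1}B$, $|v|\leq1$. Using a fixed linear section of the projection of $B$ to the coordinates outside $F$, we find $w\in B$ that agrees with $zv$ outside $F$ and has $|w|\leq C\max_{i\notin F}|z_i|$. Then $v-w/z\in z^{-1}B$ equals $1_Fv+O(e^{-\rho})$.

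The vectors $s$ and $e^{\pm s}$ are constant between gaps, so they are linear combinations of $\mathbf 1$ and the $1_F$, with coefficients bounded in terms of $L$. Hence multiplication by each of them preserves $z^{-1}B$ up to $O(e^{-\rho})$. Taking $v=\mathbf 1$ gives the first estimate, and a point $z'$ satisfying the second. The third follows from $z'^{-1}B=(z/z')z^{-1}B$. For the fourth, note that the monomials of $Q_I$ within a factor $e^\rho$ of the largest one are all multiplied by the same number, up to $1+O(e^{-\rho})$, when $z$ is replaced by $z'$. The other monomials have relative size $O(e^{-\rho})$.

For assertion 2 take $\rho=C\ell$ with $C$ large. By the first estimate, the projection $\fa_x\to\fb_z^\perp$ factors, up to $O(e^{-\rho})$, through the projection onto $\fs(z,\rho)^\perp$. So the $a$-th exterior power of the latter has norm at least $e^{-\ell}/2$ on $\fa_x$. Since the characters in $\cK(z,\rho)$ span the dual of $\bC^d/\fs(z,\rho)$, some $a$ of them are as required.
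\qed

\medskip

{\it Proof of Theorem \ref{torus}}. The number in question is at most $D_m$, so we need a lower bound, and may assume $D_m>0$. In $\bP^d\times\bP^d$ each equation $z_i=t_ix_i^m$ has bidegree $(m,1)$. As $\dim\cA=a$, B\'ezout's inequality \cite[\S12.2]{Fu} gives $D_m=O(m^a)$. The same bound holds for the number of isolated solutions if one of the $d$ equations is replaced by an equation of fixed bidegree.

Set $\|x\|^2=\sum_i(|x_i|^2+|x_i|^{-2})$ and $u=cJ\sigma/\|x\|$, with $c$ chosen so that $u\leq1$. Fix $\varepsilon>0$ and let $m$ be large. We show that $u$ is bounded below at most points of some fiber over $U$, and then move these points to the fiber over $1$.

\medskip

{\it Claim 1}. There is $\delta_0>0$ such that the mean, over $\Omega=\{t\in T;\ |\log|t_i||\leq1\}$, of the number of points of $\Psi^{-1}(t)$ with $u<\delta_0$ is at most $\varepsilon m^a$.

\medskip

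The mean number of points in a set $Z$ is a constant times $m^{2a}\int_{Z\cap\Psi^{-1}(\Omega)}J^2$. The volume form of $\cB$ is the sum of the pullbacks of the flat volume forms under the injective maps $z\mapsto(z_i)_{i\in I}$. So, for fixed $x$, the set $\cB\cap x^m\Omega$ has volume $O(1)$, and by (\ref{small}) its part where $\sigma<\tau$ has volume $O(\tau^c)$.

If $f_\kappa$ is dominant, it is finite \'etale over the complement of a hypersurface. Writing $w=f_\kappa(x)$, the functions $x_i^{\pm1}$ and $\partial\log x_i/\partial\log w_j$ are integral over the ring of that complement. Hence there is a polynomial $R\neq0$ with
\begin{equation}\label{loj}
j_\kappa(x)^{-1}+\|x\|\leq Ce^{C|\Log w|}\,\|R\|(w)^{-1}.
\end{equation}
Consider the part of $\Psi^{-1}(\Omega)$ where $e^{-\ell}\leq J\leq e^{1-\ell}$, for an integer $\ell\geq1$, and where Lemma \ref{gaps} provides a given $\kappa$. There $|\Log w|\leq C\ell/m$ and $J/j_\kappa\leq C$. So, for large $m$,
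$$(J/j_\kappa)^2\leq C(J/j_\kappa)^c\leq Ce^{-c\ell/2}\|R\|(w)^{-c}.$$
Integrate first in $z$, then change variables from $x$ to $w$ and use (\ref{small}). This part contributes at most $C\ell^ae^{-c\ell/2}m^a$. Hence the parts with $\ell>\ell_0$ contribute at most $\varepsilon m^a/2$ for a suitable $\ell_0$. For $\ell\leq\ell_0$, the same computation and (\ref{loj}) show that the points with $\sigma<\tau$ or $\|x\|>1/\tau$ contribute $O(\tau^cm^a)$. Taking $\tau$ small proves the claim.

\medskip

{\it Claim 2}. There is $\Lambda>0$ such that, for each large $m$ and some $\theta\in U$, the set $\cS$ of points of $\Psi^{-1}(\theta)$ with $u\geq e^{-\Lambda}$ has at least $D_m-3\varepsilon m^a$ elements.

\medskip

Let $\psi=\max(0,1+\Lambda^{-1}\log u)$, and let $h(t)$ be the sum of $\psi$ over $\Psi^{-1}(t)$. Since $\Psi$ is proper and \'etale on the support of $\psi$, the function $h$ is continuous. By Claim 1, its mean over $\Omega$ is at least $D_m-2\varepsilon m^a$ if $\Lambda$ is large.

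On a dense open set we have $u=|F|/|G|$, where $F,G$ are vectors of bihomogeneous polynomials of the same bidegree, independent of $m$. Fix general $t_2,\dots,t_d$, and consider the smooth projective model of the curve $\Psi^{-1}(\bC^\times\times\{(t_2,\dots,t_d)\})$. After removal of their common zeros, the entries of $F,G$ are sections of a line bundle on this curve. Its degree is $O(m^a)$ by the B\'ezout bound above. Now
$$\Lambda(\psi-1)=\log\max(|F|,e^{-\Lambda}|G|)-\log|G|.$$
So the Laplacian of $\psi$ is a difference of two positive measures of mass $O(m^a/\Lambda)$. Pushing forward by $t_1$, the same is true for $h$ as a function of $t_1$. By Jensen's formula, the mean of $h$ on the circle $|t_1|=e^y$ is a Lipschitz function of $y$, with constant $O(m^a/\Lambda)$.

This holds for each coordinate, and almost every point of a translate of a compact torus is general. So the means of $h$ over $\Omega$ and over $U$ differ by $O(m^a/\Lambda)$, and Claim 2 follows.

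\medskip

On $\cS$, the point $x$ lies in a fixed compact set $\cX\subset\cA$, and $J,\sigma\geq\eta$ for a fixed $\eta>0$. Give $T\times T$ the metric $m\dist(x,x')+\dist(z,z')$. Near $z$, the variety $\cB$ has the chart $v\mapsto z(1+v)$, $v\in\fb_z$. Near $x$, the variety $\cA$ has a chart $\xi\mapsto x\exp(\xi/m+O(|\xi|^2/m^2))$, $\xi\in\fa_x$, uniformly on compact sets. In these charts $\log\Psi$ has linear part $v-\xi$ and uniformly bounded second derivatives. The inverse function theorem gives $c_1\leq1$ and $C_1$, independent of $m$, with the following property.

\medskip

$(*)$ Suppose $\dist(x,\cX)\leq1$ and $J(x,z),\sigma(z)\geq\eta/2$. On the ball of radius $c_1$ around $(x,z)$ in $\cA\times\cB$, the map $\Psi$ is \'etale and injective, and $Q\neq0$. Each value within $\tau\leq c_1/C_1$ of $\Psi(x,z)$ is attained within $C_1\tau$ of $(x,z)$.

\medskip

In particular $\cS$ is $c_1$-separated. Fix $\delta>0$ with $(8C_1+6)\delta<c_1$. For a subset $\cK_0\subset\cK$ with common kernel $\fs$, let $O_L(\cK_0)$ be the set of $x\in\cA$ such that every point of $U$ is at distance $<\delta$ from some
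$$e^{\xi-s},\qquad\xi\in\fa_x,\quad s\in\fs,\quad|\xi|,|s|<L.$$
These sets are open and increase with $L$. By Lemma \ref{gaps} there are $\rho_0,\eta'>0$ such that each $(x,z)\in\cS$ admits $\kappa\in\cK(z,\rho_0)^a$ with $j_\kappa(x)\geq\eta'$.

\medskip

{\it Claim 3}. There is $L$ such that, for each fixed $\rho\geq\rho_0$ and all large $m$, all but $\varepsilon m^a$ points of $\cS$ satisfy $x\in O_L(\cK(z,\rho))$.

\medskip

It suffices to treat the points with given $\kappa$ and given $\cK_0=\cK(z,\rho)$. The set $\mathcal R=\{x\in\cA;\ j_\kappa(x)>0,\ \Log f_\kappa(x)=0\}$ is a real analytic manifold of dimension $a$, and $T_x\mathcal R$ spans $\fa_x$ over $\bC$. It contains the compact set
$$Z=\{x\in\cX;\ j_\kappa(x)\geq\eta',\ |x^k|=1\text{ for all }k\in\cK_0\}.$$
Almost every $x\in Z$, for the volume on $\mathcal R$, has two properties. First, by analyticity, the equations $|x^k|=1$, $k\in\cK_0$, hold on a neighborhood of $x$ in $\mathcal R$; so $\mathrm{Re}\,T_x\mathcal R\subset\fs$. Second, no non-zero $k\in\bZ^d$ vanishes on $\fa_x$. Indeed, by the hypothesis on $\cA$, each such $k$ does so only on a proper complex subvariety, which meets $\mathcal R$ in a null set.

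For such $x$ let $\mathfrak v=(\fs\cap{\mathbb R}^d)+\mathrm{Im}\,T_x\mathcal R$. By the first property, $i\mathfrak v\subset\fa_x+\fs$, and any $k\in\bZ^d$ vanishing on $\mathfrak v$ vanishes on $\fa_x$. By the second property and Kronecker's theorem, $\exp(i\mathfrak v)$ is dense in $U$. So the compact sets $Z_L=Z\setminus O_L(\cK_0)$ satisfy $\vol Z_L\to0$.

On $\cS$ we have $z=\theta x^m$, so $|\log|x^k||\leq\rho/m$ for $k\in\cK_0$. By compactness, those of our points $x$ that are not in $O_L(\cK_0)$ lie within $o(1)$ of $Z_L$. They satisfy $|\log|x^{k_i}||\leq\rho_0/m$ for the entries $k_i$ of $\kappa$, and they are $c_1/2m$-separated. The balls of radius $c_1/4m$ around them in $\cA$ are disjoint, have volume $\geq cm^{-2a}$, and lie in a tube of volume at most $C(\vol Z_L+o(1))m^{-a}$. So there are at most $C(\vol Z_L+o(1))m^a$ such points. Here $C$ depends on neither $L$ nor $\rho$, and Claim 3 follows.

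\medskip

We can now conclude. Recall that $|\cS|=O(m^a)$. By the pigeonhole principle we can choose $\rho$, from a fixed finite list of sufficiently large numbers, such that all but $\varepsilon m^a$ points of $\cS$ have $\cK(z',\rho)=\cK(z,\rho)$ whenever $\dist(z',z)\leq L+1$. Cut $T$ into boxes of a fixed size, so small that $\fa_x$, $x\in\cX$, varies by less than $\delta/L$ in each box. After a suitable translation of the boxes, only $O(m^{a-1})$ points of $\cS$ have $x$ within $(L+1)/m$ of the boundary of a box. Discard these two sets of points, and the exceptions in Claim 3. Sort the remaining points into classes according to the box of $x$ and the set $\cK(z,\rho)$.

For each class use one of its points to choose $\xi,s$, as in the definition of $O_L$, with $\dist(e^{\xi-s},\theta)<\delta$. Let $(x,z)$ be any point of the class. There is $x'\in\cA$ within $2\delta/m$ of $xe^{\xi/m}$. By Lemma \ref{gaps} there is $z'\in\cB$ within $\delta$ of $ze^s$, with $J(x',z'),\sigma(z')\geq\eta/2$. Then $\Psi(x',z')$ is within $4\delta$ of $1$. By $(*)$ we obtain a point of $\Psi^{-1}(1)$, at which $\Psi$ is \'etale and $Q\neq0$, within $(4C_1+3)\delta<c_1/2$ of $(xe^{\xi/m},ze^s)$.

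The new point has the same box and the same set $\cK(\cdot,\rho)$ as $(x,z)$. Within a class, distinct points give distinct new points because $\cS$ is $c_1$-separated. We have thus found at least $D_m-6\varepsilon m^a$ points.
\qed

\section{The pencil attached to a Chern connection}

We return to the notation (\ref{PH}), fix $p$, and work over $\bC$. Write $q(a,b)=a^tqb$ and $e=n/r\in\{1,2\}$. Let $\fg^{\pm}$ be the space of complex $n\times n$ matrices $u$ with $u^t=\pm u$. Let $\Delta$ denote the determinant if $\epsilon=1$ and the Pfaffian if $\epsilon=-1$. The polynomial
$$\chi(\lambda)=\Delta(H-\lambda P)\in\bC[x][\lambda]$$
has degree $r$, and its roots are the eigenvalues of $f$. Its leading coefficient is a constant times a power of $\det x^{(p)}$.

\begin{proposition}\label{galois}
The polynomial $\chi(\nu^2)$ is separable, and its Galois group over $\bC(x)$ is $W_r$.
\end{proposition}

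Two lemmas will be needed.

\begin{lemma}\label{constant}
No root of $\chi$ lies in $\bC$.
\end{lemma}

{\it Proof}. Let $\lambda\in\bC$ and $\beta(a,b)=q(a,b)^p-\lambda q'(a^{(p)},b^{(p)})$. Then $H-\lambda P$ is the Gram matrix, for $\beta$, of the columns of $x$. View $\beta$ as a bilinear form on the span $\mathrm{Sym}^p\bC^n$ of the tensors $a^{\otimes p}$. Its first term is non-degenerate and its second has rank $\leq n$. So its rank is at least $\binom{n+p-1}{p}-n\geq n$.

Suppose $k\leq n-2$ vectors have an invertible Gram matrix. The Schur complement $\beta'(a,b)$ of that matrix is a form of rank $\geq2$. If $\beta'(a,a)\beta'(b,b)-\epsilon\beta'(a,b)^2$ vanished identically, unique factorization would make $\beta'$ the product of a polynomial in $a$ and one in $b$, hence of rank $\leq1$. So we can add two vectors and keep the Gram matrix invertible.

For $n$ even we start from $k=0$. For $n$ odd we start from $k=1$. This is possible because $q'(a^{(p)},a^{(p)})$ has a simple zero with non-zero coordinates, while $q(a,a)^p$ has no simple zero.
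\qed

\begin{lemma}\label{irred}
For $n\geq3$ the polynomial $\Delta(H)\in\bC[x]$ is irreducible.
\end{lemma}

{\it Proof}. We first consider $\Delta(S^{(p)})$ as a polynomial in $S\in\fg^\epsilon$. It has the form $M_1S_{1e}^p+M_0$, with $M_0,M_1$ independent of $S_{1e}$. These are coprime, because $\Delta(S)$ is irreducible and $S\mapsto S^{(p)}$ is finite.

If $\epsilon=-1$, then $M_0$ restricts to $\pm(s^p-1)$ on a suitable line, as one sees from the $4\times4$ Pfaffian. So it has a simple prime factor, and $\Delta(S^{(p)})$ is irreducible by Eisenstein's criterion.

If $\epsilon=1$, then $M_1=\det S'^{(p)}$, where $S'$ is $S$ without its first row and column. On the line $S'=\diag\left(\left(\begin{smallmatrix}s&1\\1&1\end{smallmatrix}\right),1,\dots,1\right)$ we have $M_1=s^p-1$ and $\det S'=s-1$. So $M_1$ has a simple prime factor not dividing $\det S'$. Again $\Delta(S^{(p)})$ is irreducible. In the function field of its zero set, at the valuation above that factor, $S_{11}$ has order $-1$. Hence so does $\det S$, which is therefore not a square there.

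The map $GL_n\to\fg^\epsilon$, $x\mapsto x^tqx$, is a $G_q$-torsor over the invertible matrices. For $\epsilon=-1$ the group $G_q$ is connected. For $\epsilon=1$ the map is a torsor under a connected group followed by the double cover given by $\sqrt{\det S}$. So in both cases the zero scheme of $\Delta(H)$ in $GL_n$ is integral. Finally, $\det x$ does not divide $\Delta(H)$. Otherwise $\Delta(S^{(p)})$ would vanish on all singular $S\in\fg^\epsilon$, and be divisible by $\Delta(S)$.
\qed

\medskip

{\it Proof of Proposition \ref{galois}}. If $r=1$, the root of $\chi$ is a constant times $\det(x)^p/\det x^{(p)}$, which is not a square. Assume $r\geq2$. Let $\omega=(1)$ if $\epsilon=1$, and $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $\epsilon=-1$. Group the columns of a matrix into $r$ blocks of width $e$. Let $B$ be the unipotent matrix whose action on the right subtracts the last block from the others.

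\medskip

{\it Claim 1}. There is $x^0\in GL_n(\bC)$ at which $B^tHB=\diag(0,\omega)$, while $B^tPB$ and its upper left corner $P'$ of size $n-e$ are invertible.

\medskip

Extend the $p$-adic valuation to $\bC$, with valuation ring $\cO\supset A$. Since $2$ is a unit and all units are squares, there is $g=(g_1|\cdots|g_r)\in GL_n(\cO)$ with $g^tqg=\diag(\omega,\dots,\omega)$. Choose $\varpi$ such that $1+\varpi^2$ is a primitive $p$-th root of unity, and set
$$x^0=(g_r+\varpi g_1|\cdots|g_r+\varpi g_{r-1}|g_r).$$
Each block of $x^{0t}qx^0$ is $\omega$ or $(1+\varpi^2)\omega$. So each block of $H$ is $\omega$, which gives the first assertion. Next, $p$ is a unit times $\varpi^{2p-2}$, and $2p-2>p$. Therefore
$$(x^0)^{(p)}B=h\cdot\diag(\varpi^p1_{n-e},1_e),$$
with $h\equiv g^{(p)}$ modulo the maximal ideal. As $q'\equiv q^{(p)}$, we get $h^tq'h\equiv\diag(\omega,\dots,\omega)$. The claim follows.

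\medskip

{\it Claim 2}. The polynomial $\chi(\nu^2)$ is separable, and its Galois group contains a copy of $W_{r-1}$ that fixes one pair of roots $\pm\sqrt{\lambda_r}$.

\medskip

Let $u$ be a generic matrix of size $n-e$ with $u^t=\epsilon u$, and let $k=\bC(u_{ij}^{1/p})$. Extracting $p$-th roots of entries, and using that $x\mapsto x^tqx$ is smooth at $x^0$, we find a deformation $x(s)$ of $x^0$ over $k[[s^{1/2p}]]$ at which $B^tHB=\diag(su,\omega)$. At $x(s)$ the leading coefficient of $\chi$ is a unit, and
$$s^{1-r}\chi(s\mu)\equiv\Delta(u-\mu P')$$
modulo the maximal ideal. So $r-1$ roots of $\chi$ have the form $s(\mu_i+\cdots)$, where the $\mu_i$ are the distinct non-zero roots of $\Delta(u-\mu P')$. The last root $\lambda_r$ is a unit with residue in $\bC^\times$.

The map sending $u$ to the non-leading coefficients of $\Delta(u-\mu P')$ is dominant. Its general fiber is an orbit of the connected group $SO(P')$ or $Sp(P')$, hence irreducible. So $\Delta(u-\nu^2P')$ has, over $\bC(u)$, the Galois group $W_{r-1}$ of the generic even polynomial. This remains true over $k$, since $k/\bC(u)$ is Galois of odd degree and $W_{r-1}$ is generated by involutions. By Hensel's lemma, $\chi(\nu^2)$ at $x(s)$ is separable, with group $W_{r-1}$ over $k((s^{1/2p}))$, fixing $\pm\sqrt{\lambda_r}$. The group of a separable specialization embeds in the generic group, and the claim is proved.

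\medskip

A subgroup of $W_r$ that contains this $W_{r-1}$ and is transitive on the roots of $\chi$ is all of $W_r$. Suppose, then, that the Galois group is not transitive. The root $\lambda_r$ then lies in $\bC(x)$. By integrality it lies in $\bC[x,1/\det x^{(p)}]$, and its inverse lies in $\bC[x,1/\Delta(H)]$. It is invariant under scaling of the columns of $x$, since such scalings conjugate $f$ and form a connected group. We show that $\chi$ has a constant root, contrary to Lemma \ref{constant}, or else reach a contradiction directly.

Let $n\geq3$. We have $\lambda_r(x^0)\neq0$, whereas the irreducible polynomial $\Delta(H)$ vanishes at $x^0$. So $1/\lambda_r$ is a polynomial. Being homogeneous of degree $0$, it is constant.

Let $n=2$, so that $\epsilon=1$. If $q_{11}=q_{22}=0$, then $q$ is a multiple of the split matrix. The formula for $f$ in the proof of \cite[Theorem 5.2]{II} shows that the discriminant of $\chi$ is $x_{11}x_{12}x_{21}x_{22}$ times a non-zero square, so $\chi$ is irreducible.

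Otherwise we may assume $q_{11}\neq0$. Take the columns of $x$ to be $(1,a)^t$ and $(1,b)^t$. Passing to divided differences in the rows and columns of $H-\lambda P$ shows that $\chi/(a-b)^2$ is a polynomial. At $a=b=0$ its coefficient of $\lambda$ is
$$-p\,q'_{11}q_{11}^{p-2}(\det q+pq_{12}^2),$$
which is non-zero because $\det q\in\cO^\times$. Factor $\chi/(a-b)^2=(\alpha_1-\beta_1\lambda)(\alpha_2-\beta_2\lambda)$ over $\bC[a,b]$. One of the $\beta_i$ is non-zero at the origin. It divides $(a^p-b^p)^2$, so it is constant. The root $\alpha_i/\beta_i$ is then a polynomial. On $\bP^1\times\bP^1$ it can have poles only along components of $\det x^{(p)}=0$, none of which is at infinity. So it is constant.
\qed

\section{The minimal correspondence structure}

Theorems \ref{one}, \ref{two} and \ref{three} are contained in the following statement.

\begin{theorem}\label{main}
Let $n\geq2$, let $q\in GL_n(A)$ with $q^t=\pm q$, and let $\Gamma_p$ be as in (\ref{Fp}).

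1) $F_p\otimes_E\bC(x)$ is a field of degree $2^r$ over $\bC(x)$. Its Galois closure has group $W_r$, and so does that of $F_p/E$.

2) Every correspondence compatible with $\phi_p$ has a connected component that dominates $\Gamma_p$.

3) $\deg\varphi_p\leq\deg G_q\cdot p^{n^2}$, with equality if and only if $n=2$. Moreover $\deg\varphi_p=(\deg G_q+o(1))p^{n^2}$ as $p\to\infty$.

4) $\varphi^*_{p\overline p'}\neq0$ for all $p,p'$.
\end{theorem}

{\it Proof}. We begin with assertion 1. The equation $y^2=f$ is \'etale where $\jor(y)\neq0$ \cite[Lemma 5.4]{II}. The condition $\jor(y)\neq0$ says that no two eigenvalues of $y$, equal or not, have sum zero. It implies that $y$ is a polynomial in $y^2$.

By Proposition \ref{galois} and Lemma \ref{constant}, the roots $\lambda_1,\dots,\lambda_r$ of $\chi$ are distinct and different from $0$ and $1$. The matrix $f$ is diagonalizable; for $\epsilon=-1$ this holds because the antisymmetric matrix $H-\lambda_iP$ has even corank. So the geometric points of $\Spec F_p$ are the $2^r$ matrices that act on the $i$-th eigenspace of $f$ by a square root of $\lambda_i$. The group $W_r$ permutes them transitively and faithfully. The Galois group over $E$ lies in $W_r$ and contains the one over $\bC(x)$, so assertion 1 follows.

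For assertion 2, let $\pi,\varphi:Y\to GL_n$ be a model of a compatible correspondence. Let $Y'$ be a connected component of $Y$ meeting the fiber over $p$. It is regular, hence integral, and $\cO(Y')$ embeds in its $p$-adic completion; cf. \cite[Lemma 4.2]{II}. In that completion $\varphi$ is $\phi_p$ on $A$, and $y=(x^{(p)})^{-1}\varphi(x)$ satisfies $y^2=f$ and $y\equiv1$ mod $p$. So $y$ has entries in the function field $F'$ of $Y'$, and $\jor(y)\det(1+y)\neq0$. This defines an $E$-embedding $F_p\to F'$ carrying $\varphi_p$ to $\varphi$, as required.

We turn to assertion 3. Let $w=\dim\fg^\epsilon$ and $g=n^2-w=\dim G_q$. For invertible $X$ and invertible $S\in\fg^\epsilon$ set
$$L_X=\{z;\ X^tq'z\in\fg^\epsilon\},\qquad V_S=\{x;\ x^tqx=S\}.$$
The linear space $L_X$ has codimension $g$ and contains $X$. The variety $V_S$ is a coset of $G_q$, so it has dimension $g$ and degree $\deg G_q$. Let $V_S^\infty\subset\bC^{n\times n}$ be the cone over its points at infinity. On this cone $x^tqx=0$ and $xS^{-1}x^t=0$. Let
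$$\cY=\{(x,X)\in\bC^{n\times n}\times GL_n;\ X^tq'X=H(x),\ x^{(p)}\in L_X\},$$
and let $\cY^\circ\subset\cY$ be the open subscheme where $\jor(X^{-1}x^{(p)})\neq0$.

\medskip

{\it Claim 1}. $\cY^\circ$ is smooth and irreducible, and $\deg\varphi_p$ is the degree of its projection to $X$.

\medskip

On $\cY^\circ$ the matrix $x^{(p)}$ is invertible. Writing $X=x^{(p)}y$, the conditions become $y^tP=Py$, $y^2=f$ and $\jor(y)\neq0$. The last two define a scheme \'etale over the $x$-space. On it the first holds automatically, since $y$ is a polynomial in $f$ and $f^tP=Pf$. The generic fiber is $\Spec(F_p\otimes_E\bC(x))$, so the claim follows from assertion 1.

\medskip

{\it Claim 2}. $\deg\varphi_p\leq\deg G_q\cdot p^{n^2}$, and the inequality is strict for $n\geq3$.

\medskip

For general $X$ there are $p^w$ matrices $S\in\fg^\epsilon$ with $S^{(p)}=X^tq'X$, all invertible. The fiber of $\cY^\circ$ consists of isolated points of the intersections of the $V_S$ with the $g$ hypersurfaces of degree $p$ expressing $x^{(p)}\in L_X$. By the refined B\'ezout theorem \cite[Example 12.3.1]{Fu}, the degrees of all the irreducible components of one such intersection, taken in projective space, add up to at most $\deg G_q\cdot p^g$. This gives the inequality. It is strict as soon as some non-zero $x\in V_S^\infty$ has $x^{(p)}\in L_X$.

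Let $n\geq3$, and let $u,v$ be $n\times e$ matrices of rank $e$ with $u^tqu=0$ and $v^tS^{-1}v=0$. Then $uv^t\in V_S^\infty$. Indeed, by Witt's theorem the isometry groups of $q$ and $S$, which preserve $V_S$, act transitively on such pairs. One such $uv^t$ is $\lim_{s\to\infty}h_sx_0/s$, where $x_0\in V_S$ and $h_s\in G_q$ acts by $s$ and $s^{-1}$ on two dual isotropic subspaces of dimension $e$, and trivially on their orthogonal complement.

Put $R=X^tq'$. If $\epsilon=1$, the vectors $Ru^{(p)}$ and the vectors $v^{(p)}$ sweep out two hypersurfaces in $\bP^{n-1}$. These meet, and at a common point $R(uv^t)^{(p)}$ is symmetric.

If $\epsilon=-1$, then $n\geq4$. Let $v_1$ be the first basis vector and choose $u_2$ with $Ru_2^{(p)}=-v_1$. The vectors $Ru_1^{(p)}$ with $q(u_1,u_2)=0$ sweep out a hypersurface in $\bP^{n-1}$. The vectors $v_2^{(p)}$, where $v_2$ has first coordinate $0$ and $v_1^tS^{-1}v_2=0$, sweep out a variety of dimension $\geq1$. So we can arrange $Ru_1^{(p)}=v_2^{(p)}\neq0$. Then $u=(u_1|u_2)$ and $v=(v_1|v_2)$ have rank $2$. As $v_1,v_2$ have disjoint supports, $R(uv^t)^{(p)}=v_2^{(p)}v_1^t-v_1v_2^{(p)t}$, which is antisymmetric. This proves Claim 2.

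\medskip

{\it Claim 3}. Equality holds for $n=2$.

\medskip

If $\epsilon=-1$, then $L_X=\bC X$. For general $X$ the condition $x^{(p)}\in L_X$ defines $p^3$ lines, each carrying $2p$ points of $\cY^\circ$. This gives $2p^4$, as in \cite{II}.

Let $\epsilon=1$, and set $j=S_{12}^2/S_{11}S_{22}$. We will use twice that the equation
\begin{equation}\label{mean}
\alpha^p+\beta^p=2\left(\frac{\alpha+\beta}2\right)^p
\end{equation}
allows only finitely many values of $(\alpha+\beta)^2/4\alpha\beta$.

First, for general $X$ there are no solutions at infinity. Such a solution is $uv^t$, with $u,v$ isotropic for $q,S^{-1}$ respectively, and $X^tq'u^{(p)}$ proportional to $v^{(p)}$. If $u^{(p)}$ is not isotropic for $q'$, the proportionality is destroyed by moving $X$ under $SO(q')$, which does not change $S$. If it is isotropic, then $v^{(p)}$ is isotropic for $(S^{(p)})^{-1}$. With $v=(1,s)^t$ this gives (\ref{mean}) for $\alpha=S_{22}$, $\beta=S_{11}s^2$. But $(\alpha+\beta)^2/4\alpha\beta=j$, so $S$ is not general.

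By B\'ezout's theorem and generic smoothness, it remains to show that no component of $\cY\setminus\cY^\circ$ dominates the $X$-space. Such a component has dimension $\geq4$. It does not dominate the $x$-space, since for general $x$ every square root of $f$ has $\jor\neq0$. So its fibers over $x$ contain orbits of $SO(q')$. In an orthonormal basis for $H$, this means that $hX^{-1}x^{(p)}$ is symmetric for all $h\in SO_2$. Then $X^{-1}x^{(p)}$ is symmetric of trace zero, and $P$ is a scalar multiple of $H$. Viewing the columns $a,b$ of $x$ as points of $\bP^1$, and setting $S=x^tqx$, we obtain a curve in $\bP^1\times\bP^1$ on which $j$ is non-constant and $P=cH$. Here $c\neq0$, since otherwise $a,b$ would be constant.

Suppose a diagonal entry of $q$, say $q_{11}$, is zero. Scale $a,b$ to have second coordinate $1$. Then $S_{11}+S_{22}=2S_{12}$ and $P_{11}+P_{22}=2P_{12}$. So (\ref{mean}) holds for $S_{11},S_{22}$, and $j$ is constant, a contradiction.

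Suppose $q_{11}q_{22}\neq0$. Then $q'(a^{(p)},a^{(p)})$ has only simple zeros on $\bP^1$. Let $\mathrm{ord}$ be the valuation at a pole of $j$, with $a,b$ represented by primitive vectors. We may assume $k=\mathrm{ord}\,S_{11}>0$. So $a$ tends, to order $k$, to an isotropic point $a_0$. We have $\mathrm{ord}\,P_{11}=\iota k$, where $\iota\in\{0,1\}$ depends only on $a_0$. Hence $\mathrm{ord}\,c=(\iota-p)k<0$. From $P_{12}=cS_{12}^p$ we get $\mathrm{ord}\,S_{12}>0$, so $b$ also tends to $a_0$. The same formula for $\mathrm{ord}\,c$ now gives $\mathrm{ord}\,S_{22}=k$. Thus $a$ and $b$ both agree with $a_0$ to order $k$, and $\mathrm{ord}\,S_{12}\geq k$. So $j$ has no pole there, a contradiction. Claim 3 is proved.

\medskip

We now assume $n\geq3$ and prove the asymptotic formula. As $q'$ takes finitely many values, we may fix it. Fix also a general $X$. We apply Theorem \ref{torus} to the coordinate torus $T$ of $\bC^{n\times n}\times\fg^\epsilon$, with
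$$\cA=T\cap\{(x,x^tqx)\},\qquad\cB=T\cap(L_X\times\{X^tq'X\}),\qquad Q=\jor(X^{-1}z).$$
These varieties have dimensions $n^2$ and $w$, and $Q\neq0$ at $(X,X^tq'X)\in\cB$. The $w$ coordinates of $x^tqx$ are pairwise non-proportional irreducible quadrics. By unique factorization, no non-trivial character is constant on $\cA$.

\medskip

{\it Claim 4}. $D_m=\deg G_q\cdot m^{n^2}$ for all $m$.

\medskip

The fiber of $\Psi_m$ over a general point is a union, over $m^w$ general matrices $S$, of the sets of $x\in V_S$ with non-zero entries such that
\begin{equation}\label{twist}
(t_{ij}x_{ij}^m)\in L_X,
\end{equation}
where $t$ is general. This fiber is reduced. By B\'ezout's theorem it suffices to show that (\ref{twist}) has no non-zero solution in $V_S^\infty$, and no solution in $V_S$ with a zero entry.

For a non-empty set $\Sigma$ of matrix positions, let $\bC^\Sigma$ be the space of matrices supported in $\Sigma$, let $T_\Sigma$ be its torus, and let $\pr_\Sigma$ be the projection onto it. Set
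$$\rho_\Sigma=\max_{\xi\in GL_n(\bC)}\dim\pr_\Sigma(\xi\,\fg^{-\epsilon}).$$
The maximum is attained for general $\xi$. For the pairing $\mathrm{tr}(u^tv)$, the annihilator of $L_X$ is $q'X\fg^{-\epsilon}$. As $X$ is general,
\begin{equation}\label{dimL}
\dim(L_X\cap\bC^\Sigma)=|\Sigma|-\rho_\Sigma.
\end{equation}
The tangent space of $V_S$ at $x$ is $(x^tq)^{-1}\fg^{-\epsilon}$, which has the same shape. So $\dim\pr_\Sigma V_S\leq\rho_\Sigma$. The top degree form of a polynomial vanishing on $\pr_\Sigma V_S$ vanishes on $\pr_\Sigma V_S^\infty$. Hence
\begin{equation}\label{dimV}
\dim(V_S^\infty\cap\bC^\Sigma)\leq\rho_\Sigma.
\end{equation}
If (\ref{twist}) has a solution in $V_S^\infty\cap T_\Sigma$, then $\pr_\Sigma t$ is in the image of
$$(V_S^\infty\cap T_\Sigma)\times(L_X\cap T_\Sigma)\to T_\Sigma,\qquad(x,z)\mapsto(z_{ij}/x_{ij}^m).$$
By (\ref{dimL}) and (\ref{dimV}) the source has dimension $\leq|\Sigma|$. The map is invariant under $(x,z)\mapsto(sx,s^mz)$, $s\in\bC^\times$, so it is not dominant. Thus there is no such solution for general $t$.

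If $\Sigma$ is a proper subset, then $\dim(V_S\cap T_\Sigma)\leq|\Sigma|-w$ for general $S$, and $\dim(L_X\cap T_\Sigma)<w$ because $X\notin\bC^\Sigma$. So the analogous map for $V_S$ is not dominant either. This proves Claim 4.

\medskip

By Theorem \ref{torus} with $m=p$, the fiber of $\cY^\circ$ over $X$ has at least $(\deg G_q-o(1))p^{n^2}$ isolated points. Since $GL_n$ is smooth, the number of isolated points in any fiber is at most the degree. Together with Claims 1 and 2, this ends the proof of assertion 3.

Finally we prove assertion 4. Suppose $\psi=\Gamma^*_{\overline p'}$ commutes with $\Gamma_p^*$. Extend $\psi$ to an algebraic closure $\overline E$ of $E$, and let $\tau$ run through the $E$-embeddings $F_p\to\overline E$. Then $\sum_\tau\psi\tau\varphi_p=\sum_\tau\tau\varphi_p\psi$. By Dedekind's independence of characters, each $\psi\tau\varphi_p$ equals some $\tau'\varphi_p\psi$. The Galois closure $\widetilde F$ of $F_p$ is generated over $E$ by the entries of the $\tau\varphi_p(x)$, so $\psi(\widetilde F)\subset\widetilde F$.

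Hence $\psi$ acts on the finite group of classes in $E^\times/E^{\times2}$ that become squares in $\widetilde F$. It acts injectively, because $[E:\psi(E)]$ is odd, and therefore bijectively. This group contains the class of $\lambda_1\cdots\lambda_r=\Delta(H)/\Delta(P)$. So, up to a square, $\Delta(H)/\Delta(P)$ is a function of $x^{(p')}$. Let $\mathcal D$ be the set of prime divisors of $\bC^{n\times n}$ along which it has odd order. Then $\mathcal D$ is stable under the automorphism $\gamma$ that multiplies $x_{12}$ by a primitive $p'$-th root of unity. We show that this is impossible.

Let $n\geq3$. The polynomials $\Delta(H)$ and $\Delta(P)$ have the same degree. The first is irreducible, and their quotient is non-constant, since it vanishes at the point $x^0$ of Section 3. So $\{\Delta(H)=0\}$ is one of at most two members of $\mathcal D$ of that degree. As $\gamma$ has odd order, it preserves this divisor.

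Let $e_1$ be the first basis vector. Choose $a$, with first coordinate $0$, such that $q$ is non-degenerate on the plane spanned by $a,e_1$, and $q(a,a)\neq0$ if $\epsilon=1$. Let the first two columns of $x$ both be $a+se_1$, with $s\neq0$ small. Let the other columns be an orthonormal or symplectic basis of the orthogonal complement of that plane. Then $\Delta(H)=0$ at $x$. At $\gamma x$, the matrix $S=(\gamma x)^tq(\gamma x)$ is block diagonal. If $\epsilon=-1$, then $S_{12}\neq0$. If $\epsilon=1$, then $S_{12}^2/S_{11}S_{22}$ is close to but different from $1$, so it is not a $p$-th root of unity. In both cases $H=S^{(p)}$ is invertible at $\gamma x$, a contradiction.

Let $n=2$, and view the columns of $x$ as points of $\bP^1$. If $\epsilon=-1$, the members of $\mathcal D$ are given by $x_{11}x_{22}=\mu\,x_{12}x_{21}$, with $\mu^p=1$, $\mu\neq1$. These $\mu$ have sum $-1$. If $\epsilon=1$, write $q(a,b)=\ell_1(a)\ell_2(b)+\ell_2(a)\ell_1(b)$ with linear forms $\ell_1,\ell_2$. Here $\det P$ is a square. Factoring $\det H=(S_{11}S_{22})^p-S_{12}^{2p}$, we find that the members of $\mathcal D$ are given by
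$$\ell_1(a)\ell_2(b)=\mu\,\ell_2(a)\ell_1(b),\qquad(\mu+1)^2=4\zeta\mu,\quad\zeta^p=1,\quad\zeta\neq1.$$
These $\mu$ are distinct, and their sum is $\sum_{\zeta\neq1}(4\zeta-2)=-2p-2$.

In both cases $\mathcal D$ consists of the graphs of finitely many elements $\mu$ of one torus $\bC^\times\subset PGL_2(\bC)$, and $\gamma$ composes them with a non-trivial element of $PGL_2(\bC)$. If $\mathcal D$ is stable, that element lies in the same torus. The set of the $\mu$ is then stable under multiplication by a number $\neq1$, so its sum is zero. This contradiction proves assertion 4.
\qed

\end{document}
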